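# Ensemble Dependence of Bose-Einstein Condensation in Harmonic Traps of Arbitrary Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the condensate fraction and heat capacity of $N$ harmonically trapped ideal bosons in the canonical ensemble, and the condensate fraction in the microcanonical ensemble. The formulas resolve the differences from the grand canonical values, and they are proved uniformly in the temperature and in all three frequencies. Let $s^2$ be the variance of the saturated thermal cloud at the condensation temperature. The largest difference between the canonical and grand canonical ensembles has exact order $s$ for the condensate number and $N^2/s^2$ for the heat capacity. We obtain the sharp constants in one, two and three dimensions, and find a second heat capacity anomaly in elongated traps.

## 1 Introduction

The choice of ensemble for a trapped Bose gas has become an experimental question. Atomic condensates show microcanonical number fluctuations, while photon condensates can be grand canonical [1]. The traps are often far from isotropic.

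Haugset, Haugerud and Andersen [2] obtained the grand canonical condensate fraction and heat capacity in anisotropic traps by Euler-Maclaurin summation. In one dimension they also treated the canonical ensemble. There the condensate fractions differ by $O(1/\ln N)$, as Herzog and Olshanii also found [3], although the computed heat capacities nearly coincide.

Much has since been learned about traps of fixed shape. Kocharovsky, Kocharovsky and Tarasov derived critical scaling functions, including those of the heat capacity, and showed that they depend on the ensemble [4]. In one dimension the condensate has a truncated Gumbel law [5]. Limit laws and large deviations have been proved below the condensation temperature [6]. For the isotropic trap near that temperature, Deuchert, Seiringer and Yngvason bounded the difference of the condensate numbers by $O(\sqrt{N\ln N})$ [7]. The reduced microcanonical variance is due to Navez et al. [8], and refined saddle-point schemes give accurate numerical values [9].

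In this paper we prove formulas that hold for all traps and temperatures at once, including aspect ratios that grow with $N$ at any rate. They contain the known Gaussian and Gumbel forms as endpoints. Because they are uniform, they determine the largest differences $\Delta_N$ and $\Delta_C$, over all temperatures, between the canonical and grand canonical condensate numbers and heat capacities. For large $N$ we find

$$cN^2\le \Delta_N^2\,\Delta_C\le c'N^2$$

in every harmonic trap, with absolute constants $c,c'>0$. The contrast seen in [2] is one extreme of this law. To our knowledge the uniform formulas, this law and the anomaly of Section 3.3 are new.

Section 2 contains the derivation and the general results. Section 3 applies them to traps of fixed shape and to the dimensional crossover. Section 4 concludes.

## 2 Three Ensembles in an Anisotropic Trap

We set $\hbar=k_B=1$ and order the frequencies as $\omega_1\le\omega_2\le\omega_3$. Infinite values of $\omega_2,\omega_3$ are allowed and give lower-dimensional traps. Put $b_i=\omega_i/T$ and $b=b_1$. The mode $k\in\mathbb N_0^3$ has energy $Tx_k$, where $x_k=\sum_ik_ib_i$. We call it *axial* if $k_2=k_3=0$ and *transverse* ($\perp$) otherwise.

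In the grand canonical ensemble the occupation numbers $\nu_k$ are independent and geometric. Their means and variances are $n_k=n(\alpha+x_k)$ and $v_k=v(\alpha+x_k)$, where $n(y)=1/(e^y-1)$ and $v=n(1+n)$. The fugacity $\lambda=e^{-\alpha}$ is fixed by $\sum n_k=N$, and $N_e=N-n_0$. We use the fluctuations

$$X=\sum_k(\nu_k-n_k),\qquad Y=\sum_{k\ne0}(\nu_k-n_k),\qquad H=\sum_kx_k(\nu_k-n_k),$$

the cumulants $\kappa_j$ of $X$, and the sums

$$V=\sum_kv_k,\quad \sigma^2=\sum_{k\neq0}v_k,\quad \tau^2=\sum_\perp v_k,\quad K=\sum_kx_kv_k,\quad W=\sum_kx_k^2v_k .$$

The energy is $U=T\sum x_kn_k$, and the heat capacity is $C^{gc}=W-K^2/V$. We wish to calculate the canonical corrections

$$\delta N=n_0-N_0^{c},\qquad \delta C=C^{c}-C^{gc}.$$

The usual formulas for the condensation temperature depend on the dimension, so we use the saturation criterion directly. Let $M(T)$ and $S(T)$ be the sums $\sum_{k\ne0}n_k$ and $\sigma$ evaluated at $\alpha=0$. Define

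$$M(T_c)=N,\qquad s=S(T_c).$$

A subscript $c$ denotes evaluation at $T=T_c$, $\alpha=0$.

Constants in $O$, $\lesssim$ and $\asymp$ are independent of $N$, $T$ and the $\omega_i$. To prove a uniform $o(\cdot)$ statement, we take an arbitrary sequence of traps and temperatures with $N\to\infty$ and pass to subsequences freely. Unless stated otherwise, $T\ge\omega_1$.

### 2.1 Grand Canonical Estimates

Let $z=\sum_ke^{-x_k}=\prod_i(1-e^{-b_i})^{-1}$. Since $b\le1$, we have $z\asymp z-1$. Also $\sum(1+x_k)^je^{-x_k}\lesssim z$ for fixed $j$. From $n_k=\lambda e^{-x_k}(1+n_k)$ and $x_k(1+n_k)\le1+x_k$ we get

$$\min(N,1/b)\lesssim\lambda z\asymp W\lesssim N_e\le\sigma^2. \tag{1}$$

The first inequality uses $z\ge1/b$, and $N\le2\lambda z$ if $\lambda\le1/2$. In the same way, the third cumulant of $H$ is $O(W)$.

Introduce

$$A_l=\sum_kx_ke^{-l(\alpha+x_k)},\qquad B_l=l\sum_kx_k^2e^{-l(\alpha+x_k)}\qquad(l\ge1),$$

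so that $\sum lA_l=K$ and $\sum B_l=W$. Since $\sum_ll^je^{-ly}\asymp n(y)(1+n(y))^j$, for $j\ge1$ and any $\alpha\ge0$ we have

$$\sum_ll^j(A_l+B_l)\lesssim\sum_{k\ne0}(1+x_k)^2n_k(1+n_k)^{j-1}\lesssim\sum_{k\ne0}n_k(1+n_k)^{j-1}. \tag{2}$$

In the last step, the modes with $x_k>1$ contribute $O(\lambda z)$. For $j=1,2,3$ the right side is $O(N_e)$, $O(\sigma^2)$ and $O(\kappa_3)$.

Next regard $\alpha$ and $T$ as independent, and let $P=\sum_{k\ne0}n_k^2/(\sum_{k\ne0}n_k)^2$. Both $\partial_\alpha\ln n_k=-(1+n_k)$ and, at $\alpha=0$, $T\partial_T\ln n_k=x_k/(1-e^{-x_k})$ increase with $x_k$. Chebyshev's sum inequality then shows that $P$ decreases with $\alpha$, and with $T$ at $\alpha=0$. Since $S^2/M^2=1/M+P$ and $xn(x)$ is decreasing,

$$M/T\text{ and }S\text{ increase with }T,\qquad S/M\text{ decreases with }T. \tag{3}$$

At the physical $\alpha$ it follows that

$$\sigma\le s\quad\text{for all }T,\qquad \sigma^2\le v_0\quad\text{for }T\le T_c. \tag{4}$$

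Indeed, above $T_c$ we have $\sigma^2=N_e+PN_e^2\le N+P_cN^2=s^2$. Below $T_c$ we have $\sigma\le S\le s$. Convexity in $\alpha$ gives there $\alpha\sigma^2\le M-N_e\le n_0$, and $1/\alpha\le1+n_0$.

Comparison with an integral gives $\sum_{j\ge0}v(y+jb)\ge n(y)/b$. For $y\ge b$ this sum is also at most $3n(y)/b$. Summing over $k_2,k_3$ yields

$$V\ge\frac{n_0}{b},\qquad V\ge\frac{\ln(1+n_0)}{b\,b_2},\qquad \tau_c^2\lesssim N+\frac{\ln N}{(b\,b_2)_c}\lesssim N\ln N. \tag{5}$$

For the last bound we used $\sum_{j\ge1}n(jb_2)\le b_2^{-1}\ln(1+2/b_2)$ and $\sum_{i,j\ge1}n(ib_2+jb_3)\le\zeta(2)/(b_2b_3)$. We also used that, at $T_c$, each of $1/b$, $1/(bb_2)$ and $1/(bb_2b_3)$ is at most $z\le N+1$.

As $N\to\infty$ we have $b_c\to0$, and the axial modes give $N\ge b_c^{-1}\ln(1/b_c)$. Therefore

$$s^2\sim\zeta(2)b_c^{-2}+\tau_c^2,\qquad Nb_c\to\infty,\qquad \sqrt N\le s\le(\sqrt{\zeta(2)}+o(1))\frac N{\ln N}. \tag{6}$$

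Moreover $b_2S\to\infty$ whenever $b\to0$. If $b_2$ stays away from zero, this follows from $S\gtrsim1/b$. If $b_2\to0$, it follows from $S^2\ge\sum_{j\ge1}(j+1)v(jb_2)$.

Every sequence has a subsequence in one of three regimes.

**Regime 0: $b$ stays away from zero.** Then $N_e$, $\sigma$ and $U/\omega_1$ are bounded, and $\alpha\to0$.

**Regime I: $b\to0$ and $V=O(v_0)$.** By (5), $\alpha=O(b)$. Thus $N_e\asymp M$ and $\sigma\asymp S\gtrsim1/b$, with constants that may depend on the sequence. Using (3) on either side of $T_c$ gives

$$N_e/\sigma=O(N/s). \tag{7}$$

**Regime II: $b\to0$ and $v_0/V\to0$.** Put

$$\varepsilon=(1+n_0)/\sqrt V,\qquad g=(1+n_0)/V.$$

Since $V\ge N$, we have $\varepsilon\to0$. By (4), $T>T_c$ and $1+n_0=o(s)$. Furthermore

$$g\le b+1/N\lesssim b_c,\qquad g\tau_c\to0,\qquad g\lesssim1/s. \tag{8}$$

The first statement follows from (5) and (6). If $n_0\ge N^{1/4}$, then (5) gives $\tau_c^2\lesssim V$, so $g\tau_c\lesssim\varepsilon$. Otherwise $g\tau_c\lesssim N^{-3/4}\sqrt{N\ln N}$. The third statement follows from the first two and (6).

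### 2.2 The Scaling Functions

Let $Z$ be standard normal, and let $G$ be independent with the Gumbel distribution function $\exp(-e^{-y})$. For $0\le\theta\le1$ put $c_\theta=\sqrt{\theta/\zeta(2)}$. Let $F_\theta$ be the distribution function of

$$c_\theta(G-\gamma_E)+\sqrt{1-\theta}\,Z,$$

where $\gamma_E$ is Euler's constant. This variable has mean zero and variance one. For $u>0$ we have $\int e^{-uy}F_\theta(y)\,dy=e^{L(u)}$, with

$$L(u)=\ln\frac{\Gamma(1+c_\theta u)}u+\gamma_Ec_\theta u+\frac{1-\theta}2u^2 .$$

With $\xi=-L'(u)$, define

$$f_\theta(u)=\frac1u-\frac1{F_\theta(\xi)}\int_{-\infty}^{\xi}F_\theta(y)\,dy,\qquad h_\theta(u)=\frac1{L''(u)}+(\ln F_\theta)''(\xi). \tag{9}$$

These functions describe a continuous model of the gas. With independent unit exponentials $e_j$, set

$$\hat X=\tau Z+\sum_{j\ge0}\frac{e_j-1}{\alpha+jb},$$

and let $\hat Y$ omit the term $j=0$. Hats will always refer to this model. Its parameters are

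$$D^2=\frac{\zeta(2)}{b^2}+\tau^2,\qquad\theta=\frac{\zeta(2)}{b^2D^2},\qquad u=\alpha D. \tag{10}$$

By the Weierstrass product for $\Gamma$, the characteristic function of $\hat X/D$ is $\exp[L(u-iq)-L(u)-iq\xi]$. Its density is therefore proportional to $e^{-uy}F_\theta(y+\xi)$.

Let $\hat p$ be the density of $\hat X$, and put $\hat r(l)=\hat p(-l)/\hat p(0)$. Since $e_0$ is memoryless,

$$Df_\theta(u)=\frac1\alpha-\int_0^\infty e^{-\alpha l}\hat r(l)\,dl=\langle\hat Y\,|\,\hat X=0\rangle. \tag{11}$$

Likewise $h_\theta(u)/D^2=\hat J$, where $\hat J=\hat r''(0)-\hat r'(0)^2+1/\hat V$.

We need three further properties.

First, $f$ and $h$ are jointly continuous in $(\theta,u)$. Indeed, the characteristic functions of $F_\theta$ are continuous in $\theta$ and decay faster than any power, uniformly in $\theta$.

Second, $f_\theta(u)=u+O(u^2)$ and $h_\theta(u)\to0$ as $u\to0$, uniformly in $\theta$. Here $\xi=1/u-u+O(u^2)$, and bounded fourth moments make the subtracted term in $f_\theta$ equal to $\xi+O(\xi^{-3})$. The Riemann-Lebesgue lemma gives $F_\theta'(\xi),F_\theta''(\xi)\to0$, uniformly by compactness in $\theta$.

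Third, $h_\theta$ does not vanish identically. If it did, integration in $u$ would give $(\ln F_\theta)'(\xi)=u\sim1/\xi$ as $\xi\to\infty$. This contradicts $F_\theta\le1$.

### 2.3 The Canonical Ensemble

The canonical ensemble is the grand canonical one conditioned on $X=0$. Let $\varphi$ and $\varphi_Y$ be the characteristic functions of $X$ and $Y$. Each mode contributes a factor of modulus $(1+4v_k\sin^2\frac t2)^{-1/2}$.

Fix an integer $m$ and divide the excited modes into classes according to $k_1$ modulo $m$. A shift of $k_1$ by less than $m$ maps any class into any other. It changes $v_k$ by a bounded factor, since $x_k\ge b$ and $b\le1$. Each class thus has variance $\gtrsim\sigma^2$. Hence, for $|t|\le\pi$ and every fixed $m$,

$$|\varphi_Y(t)|\lesssim(1+\sigma|t|)^{-m},\qquad|\varphi(t)|\lesssim(1+Vt^2)^{-1/2}(1+\sigma|t|)^{-m}. \tag{12}$$

For real $y$ and $l$ define

$$p(y)=\frac1{2\pi}\int_{-\pi}^\pi\varphi(t)e^{-ity}dt,\qquad r(l)=\frac{p(-l)}{p(0)},\qquad J=r''(0)-r'(0)^2+\frac1V .$$

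At integers, $p$ is the law of $X$. It is log-concave, being a convolution of geometric laws [10]. Jensen's inequality and the maximum entropy bound at given variance [11] give

$$\ln p(0)\ge\sum_yp(y)\ln p(y)\ge-\tfrac12\ln\big[2\pi e(V+\tfrac1{12})\big].$$

At integers we also have $p\lesssim\min\{(1+n_0)^{-1},\sigma^{-1}\}\lesssim V^{-1/2}$. Together with (12) and $\sigma\gtrsim1$, this proves

$$p(0)\asymp V^{-1/2},\qquad\sup_l|r^{(j)}(l)|\lesssim\sigma^{-j}\quad(j\ge0). \tag{13}$$

The same arguments give (12) and (13) for the model, with $t\in\mathbb R$. Note that $\hat V\ge V$ and $\hat\sigma\ge\sigma$.

The condensate is given exactly by

$$N_0^c=\sum_{l\ge1}\lambda^lr(l),\qquad\delta N=\langle Y|X=0\rangle=\frac{-i}{2\pi p(0)}\int_{-\pi}^\pi\varphi\,(\ln\varphi_Y)'\,dt. \tag{14}$$

In particular $N_0^c\lesssim n_0$. Similarly, (11) gives $|f_\theta(u)|\lesssim1/u$.

For the heat capacity we use

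$$\Big\langle\prod_k(\zeta e^{wx_k})^{\nu_k}\Big\rangle=\exp\sum_{k,l}\frac{e^{-l(\alpha+x_k)}}l\big(\zeta^le^{lwx_k}-1\big).$$

Differentiating once and twice at $w=0$, and extracting the coefficient of $\zeta^N$, gives

$$\delta C=\sum_lB_l[r(l)-1]+\sum_{l,l'}A_lA_{l'}[r(l+l')-r(l)r(l')]+\frac{K^2}V. \tag{15}$$

The second bracket equals

$$\int_0^l\!\!\int_0^{l'}[r''(y+y')-r'(y)r'(y')]\,dy'dy .$$

By (13), the integrand differs from its value at the origin by $O((l+l')/\sigma^3)$. Also $r(l)-1=O(l/\sigma)$. Summing with (2), we obtain

$$\delta C=K^2J+O(N_e/\sigma). \tag{16}$$

**At and below the transition.** Suppose $\alpha\le1$, and put

$$\eta=\frac1\sigma+\frac1{b\sigma^2}+\frac{\kappa_\perp}{\sigma^3},\qquad\kappa_\perp=\sum_\perp v_k(1+2n_k)\le\Big(1+\frac2{b_2}\Big)\tau^2 .$$

Here $\sigma^2\ge n(2)/b$, and $n_k\le\sigma$ for $k\neq0$. Thus $\eta\lesssim1$.

A mode with $y=\alpha+x_k$ contributes $-v(y-it)$ to $(\ln\varphi)''$. In the model this is replaced by $-(y-it)^{-2}$ for an axial mode, with error $O(1/(1+y^2))$ for $|t|\le\pi$. For a transverse mode it is replaced by $-v(y)$, with error at most $|t|v_k(1+2n_k)$. Thus

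$$|(\ln\varphi-\ln\hat\varphi)''|\lesssim b^{-1}+\kappa_\perp|t|\le\eta\sigma^2(1+\sigma|t|), \tag{17}$$

and the same holds for $\varphi_Y$. In particular $\hat V-V\lesssim\eta\sigma^2$ and $\hat\sigma\asymp\sigma$.

Integrate (17) twice and use $|e^a-e^{a'}|\le|a-a'|\max(|e^a|,|e^{a'}|)$. With (12) this gives

$$|\varphi-\hat\varphi|\lesssim\eta\,(\sigma t)^2(1+Vt^2)^{-1/2}(1+\sigma|t|)^{-m}.$$

The range $|t|>\pi$ contributes $O(V^{-1/2}\sigma^{-m})$ to the model integrals. Hence

$$p^{(j)}(0)-\hat p^{(j)}(0)=O(\eta V^{-1/2}\sigma^{-j}),\qquad j=0,1,2,$$

and so $J-\hat J=O(\eta/\sigma^2)$.

Since $|(\ln\varphi_Y)'|\le\sigma^2|t|$, the integral in (14) is $O(\sigma V^{-1/2})$. By (17) it differs from its model counterpart by $O(\eta\sigma V^{-1/2})$. We conclude that, for every $N$ and $\alpha\le1$,

$$\delta N=Df_\theta(u)+O(\eta\sigma),\qquad\delta C=\frac{K^2}{D^2}h_\theta(u)+O\Big(\frac{N_e}\sigma+\eta\frac{N_e^2}{\sigma^2}\Big). \tag{18}$$

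In regime 0 these errors are bounded. In regime I we have $\eta\to0$, because $\sigma\gtrsim1/b$ and $b_2\sigma\to\infty$. By (4), (6) and (7), the errors are $o(s)$ and $o(N^2/s^2)$ in both regimes. Equation (16) also gives $\delta C=O(N^2/s^2)$ there.

**Above the transition.** In regime II, each of $n_0$, $N_0^c$ and $Df_\theta(u)$ is $O(1+n_0)=o(s)$. The heat capacity needs a finer estimate, of Edgeworth type.

Put $\gamma_j=\kappa_jV^{-j/2}$ and $\mu_j=V^{j/2}r^{(j)}(0)$. Then $\mu_j=O(1)$, $\gamma_{j+1}\lesssim\varepsilon\gamma_j$ for $j\geq2$, and $\gamma_3^2\le\gamma_4$. Integrate the derivative of $(it)^j\varphi(t)$ over $[-\pi,\pi]$, expanding $(\ln\varphi)'$ with the bound $|(\ln\varphi)^{(5)}|\le\kappa_5$. By (12) the boundary terms are absorbed in the remainder, and

$$\mu_{j+1}=-j\mu_{j-1}-\tfrac12\gamma_3\mu_{j+2}-\tfrac16\gamma_4\mu_{j+3}+O(\gamma_5).$$

The cases $j=1,3$ give $\mu_2=-1+O(\varepsilon)$ and $\mu_4=3+O(\varepsilon)$. The cases $j=0,2,1$, in that order, then give

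$$\mu_1=\tfrac12\gamma_3+O(\varepsilon\gamma_3),\qquad\mu_3=-\tfrac52\gamma_3+O(\varepsilon\gamma_3),$$

$$\mu_2=-1+\tfrac54\gamma_3^2-\tfrac12\gamma_4+O(\varepsilon\gamma_4).$$

Since $\kappa_3/V^2\lesssim g$ and $\kappa_4/V^3\lesssim g^2$,

$$J=\frac{\kappa_3^2}{V^4}-\frac{\kappa_4}{2V^3}+O(\varepsilon g^2)=O(g^2). \tag{19}$$

The same proof gives (19) for $\hat J$, with the model cumulants and the same $\varepsilon$ and $g$.

We now know that $r'(0)=O(g)$ and $r'''(0)=O(g/V)$. Thus $r(l)-1=O(gl+l^2/V)$. The integrand following (15) differs from its value at the origin by $O((l+l')g/V+(l+l')^2/V^2)$. Using (2) and $Ng\ge1$, we improve (16) to

$$\delta C=K^2J+O(Ng). \tag{20}$$

By (8), the error is $o(N^2/s^2)$, and $\delta C=O(N^2g^2)=O(N^2/s^2)$.

It remains to prove $J-\hat J=o(s^{-2})$. This is immediate if $gs\to0$. Otherwise (6) and (8) give $g\asymp1/s\asymp b_c$. Then $1+n_0=gV\gtrsim Nb_c\to\infty$, so $\alpha\to0$.

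For $j=2,3,4$ we have $\sum_ll^{j-1}e^{-ly}=(j-1)!\,y^{-j}+O(1/(1+y^2))$. The axial part of $\kappa_j$ therefore differs by $O(1/b)$ from its model value, which is $\gtrsim1/(b\alpha^{j-1})$. Their ratio tends to one.

The transverse parts of $V$ and $\hat V$ agree. The transverse parts of $\kappa_3/V^2$ and $\kappa_4/V^3$ are $O(g_\perp)$ and $O(g_\perp^2)$, where by (5)

$$g_\perp=\frac{1+1/b_2}V\le\frac1N+\frac b{\ln(1+n_0)}=o(b_c).$$

Equation (19) now gives $J-\hat J=o(s^{-2})$.

### 2.4 The Microcanonical Ensemble

We give equal weight to all $N$-particle states with energy in $(U-T,U]$, so that $T$ parametrizes the energy. The shell is not empty, since $T\ge\omega_1$. This ensemble is the grand canonical one, conditioned on $X=0$ and weighted by $\chi(H)=e^H1_{\{-1<H\le0\}}$.

Let $\tilde D,\tilde\theta,\tilde u$ be given by (10) with $\tau^2$ replaced by

$$\tilde\tau^2=\max(\tau^2-K^2/W,\,0). \tag{21}$$

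We show that $n_0-N_0^{mc}=\tilde Df_{\tilde\theta}(\tilde u)+o(s)$. In regime 0 both terms are bounded, so assume $b\to0$. Then $W\to\infty$ by (1).

The function $\Phi(t,w)=\langle e^{itY+iwH}\rangle$ satisfies

$$\ln\Phi=\sum_{k\ne0}\sum_{l\ge1}\frac{e^{-l(\alpha+x_k)}}l\big[e^{il(t+wx_k)}-1-il(t+wx_k)\big].$$

Keep only $l=1$ in the real part, and use

$$\Big|\sum_ke^{-(1-iw)x_k}\Big|\le z\,\big(1+4v(b)\sin^2\tfrac{wb}2\big)^{-1/2}.$$

For $w$ in a fixed bounded interval, this gives $|\Phi|\lesssim e^{-cWw^2}$.

The inequality $\sin^2\frac t2\le2\sin^2\frac{t+wx}2+\frac12w^2x^2$, applied to each mode, gives $|\Phi|^2\le|\varphi_Y(t)|e^{Ww^2}$. Taking a weighted geometric mean of the two bounds and using (12), we find

$$|\Phi(t,w)|\lesssim(1+\sigma|t|)^{-2}e^{-c'Ww^2}\qquad(|t|\le\pi). \tag{22}$$

Taylor expansion and (2) give

$$\ln\Phi=\ln\varphi_Y(t)-\tfrac12Ww^2-Ktw+O(\sigma^2t^2|w|+N_e|t|w^2+W|w|^3).$$

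By Cauchy-Schwarz, $N_e^2\le\sigma^2\lambda z\lesssim\sigma^2W$ and $K^2\le\sigma^2W$. Along a subsequence, $K/(\sigma\sqrt W)\to\rho$, and $Y/\sigma$ has a limit law with characteristic function $\varphi_\infty$. Then

$$\Phi(q/\sigma,q'/\sqrt W)\to\varphi_\infty(q)\,e^{-q'^2/2-\rho qq'}. \tag{23}$$

We now use Stone's method for local limit theorems [12]. A compactly supported Riemann integrable function, such as $\chi$, lies between two integrable functions that have compactly supported Fourier transforms and arbitrarily close integrals. For these functions, (22) and (23) allow Fourier inversion with dominated convergence. The resulting limits pass to $\chi$.

In regime II, $\varphi_\infty(q)=e^{-q^2/2}$ and $(X-Y)/\sigma\to0$ in probability. Inverting in both variables shows that $\sigma\sqrt W\langle1_{\{X=-l\}}\chi(H)\rangle$ is bounded uniformly in $l$ and has a positive limit for $l=0$. Hence

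$$N_0^{mc}=\sum_{l\ge1}\lambda^l\frac{\langle1_{\{X=-l\}}\chi(H)\rangle}{\langle1_{\{X=0\}}\chi(H)\rangle}=O(n_0)=o(s).$$

Also $\tilde Df_{\tilde\theta}(\tilde u)=O(1/\alpha)=o(s)$, which settles this regime.

In regime I we invert in $w$ only. Under the normalized weight $\chi(H)$, the characteristic function of $Y/\sigma$ tends to $\varphi_\infty(q)e^{\rho^2q^2/2}$. This is integrable by (22), so the limit law has a density. The second moments stay bounded, because

$$|\partial_t^2\Phi(0,w)|\le(\sigma^2+K^2w^2)|\Phi(0,w)|.$$

The axial part of $K$ is $O(b^{-1}\ln b^{-1})=o(\sigma\sqrt W)$, and the transverse part is at most $\tau\sqrt W$. Thus $(\tau^2-\tilde\tau^2)/\sigma^2\to\rho^2$. By (17), the model variable $\hat Y/\sigma$ formed with $\tilde\tau$ has the same limit law.

Finally, summation over $\nu_0$ gives

$$n_0-N_0^{mc}=\frac{\langle Ye^{\alpha Y}1_{\{Y\le n_0\}}\chi(H)\rangle}{\langle e^{\alpha Y}1_{\{Y\le n_0\}}\chi(H)\rangle}.$$

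By (11), $\tilde Df_{\tilde\theta}(\tilde u)$ is the corresponding model ratio, without $\chi$ and with $1/\alpha=n_0+O(1)$ in place of $n_0$. The truncated exponentials are at most $e$, and $\alpha\sigma$ is bounded. The normalized denominators have a positive limit, since the limit law has mean zero. The two ratios therefore differ by $o(\sigma)$, which is $o(s)$.

### 2.5 Results

Sections 2.3 and 2.4 prove the following.

**Result 1.** *As $N\to\infty$, uniformly in all frequencies and all $T\ge\omega_1$,*

$$N_0^c=n_0-Df_\theta(\alpha D)+o(s),$$

$$C^c=C^{gc}+\frac{K^2}{D^2}h_\theta(\alpha D)+o(N^2/s^2),$$

$$N_0^{mc}=n_0-\tilde Df_{\tilde\theta}(\alpha\tilde D)+o(s),$$

*with the functions (9) and the parameters (10) and (21).*

For $T\le\omega_1$, both $\delta N$ and $\delta C$ are $O(1)$. Indeed, the canonical law of the excited modes is their law at $\alpha=0$, conditioned on holding at most $N$ particles. That event has probability at least $\prod_{k\ne0}(1-e^{-x_k})\gtrsim1$. The second moments of $\sum_{k\ne0}\nu_k$ and $\sum x_k\nu_k$ are bounded.

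Now define

$$\Delta_N=\sup_{T>0}|\delta N|,\qquad\Delta_C=\sup_{T>0}|\delta C|,\qquad\theta_c=1-\tau_c^2/s^2,$$

and put $f^*_\theta=\sup_u|f_\theta(u)|$ and $h^*_\theta=\sup_u|h_\theta(u)|$. Both suprema are positive by Section 2.2.

Consider the critical window $\alpha s\to u\in(0,\infty)$. Such temperatures exist because $s=o(N)$. We claim that $T/T_c\to1$.

Since $n_0=o(N)$, we have $M(T)\ge N-o(N)$, and (3) gives $\liminf T/T_c\ge1$. Suppose next that $T\ge T'=(1+\epsilon)T_c$ for a fixed $\epsilon>0$. By (2), $T\,dM/dT=K|_{\alpha=0}\lesssim M$. Thus $M(T')=O(N)$, and $S(T')=O(s)$ by (3). Convexity in $\alpha$ gives the contradiction

$$N\ge M(T')-\alpha S(T')^2\ge(1+\epsilon)N-o(N).$$

It follows that $M\sim N$ and $S\sim s$. The sum $\tau^2$ differs from its value at $\alpha=0$ by at most $\alpha(1+2/b_2)S^2=o(s^2)$. Hence $D\sim s$ and $\theta-\theta_c\to0$.

By (2), $|\partial_\alpha K|\lesssim S^2$ and $|T\partial_TK|\lesssim M$. Thus $K=K_c+o(N)$, where $N\le K_c\lesssim N$. In the window we therefore have

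$$\delta N=s\,[f_{\theta_c}(u)+o(1)],\qquad\delta C=\frac{K_c^2}{s^2}[h_{\theta_c}(u)+o(1)]. \tag{24}$$

The other temperatures are covered as follows.

- In regime 0 both differences are bounded.
- In regime I, $D\asymp\sigma$ and $\alpha D$ is bounded. If $\alpha D\to0$, the differences are $o(s)$ and $o(N^2/s^2)$ by Section 2.2. Otherwise $n_0=O(s)$, so $M\gtrsim N$. Then $D\asymp s$ by (3) and (4), and we are in the window.
- In regime II, $\delta N=o(s)$ and $\delta C=O(N^2/s^2)$. If $\theta_c$ stays away from one, then $\tau_c\asymp s$, and (8) improves the latter to $o(N^2/s^2)$.

Together with (24), this proves our second result.

**Result 2.** *For large $N$, uniformly over all harmonic traps,*

$$\Delta_N\asymp s,\qquad\Delta_C\asymp N^2/s^2,\qquad\Delta_N^2\Delta_C\asymp N^2 .$$

*If $\theta_c\to\theta$, then $\Delta_N\sim f^*_\theta\,s$. If in addition $\theta<1$, then $\Delta_C\sim h^*_\theta K_c^2/s^2$.*

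In particular, the errors in Result 1 are of smaller order than $\Delta_N$ and $\Delta_C$ in every trap.

## 3 Dependence on the Dimension

### 3.1 Three and Two Dimensions

For a fixed three-dimensional trap, $s^2\sim\zeta(2)N/\zeta(3)$ and $K_c\sim3N$. For a fixed two-dimensional trap, $s^2\sim3N\ln N/\pi^2$ and $K_c\sim2N$. In both cases $\theta_c\to0$, and $F_0$ is the normal distribution function. With $\xi=1/u-u$ and $R=F_0'(\xi)/F_0(\xi)$,

$$f_0(u)=u-R,\qquad h_0(u)=\frac{u^2}{1+u^2}-R(\xi+R).$$

This is the Gaussian case of [4]. Result 2 gives:

| Dimension | $\Delta_N\sim$ | $\Delta_C\sim$ |
|---|---|---|
| 3 | $f_0^*\sqrt{\zeta(2)N/\zeta(3)}$ | $9h_0^*\,\zeta(3)N/\zeta(2)$ |
| 2 | $f_0^*\sqrt{3N\ln N}/\pi$ | $\frac{4\pi^2}3h_0^*\,N/\ln N$ |

The first entry removes the logarithm from the bound of [7] and supplies the optimal constant. In the three-dimensional window, (21) reduces to the variance of [8], namely $N[\zeta(2)/\zeta(3)-3\zeta(3)/(4\zeta(4))]$.

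### 3.2 One Dimension

Here $\tau=0$ and $\theta=1$. Let $\psi$ be the digamma function and $E_1$ the exponential integral. With $a=\alpha/b$ and $y=e^{\psi(a)}$, Result 1 reads

$$\delta N=\frac1b\Big[\frac1a-e^yE_1(y)\Big]+o\Big(\frac N{\ln N}\Big),\qquad\delta C=(bK)^2\Big[\frac1{\psi'(a)}-y\Big]+o(\ln^2N). \tag{25}$$

The exponential integral agrees with the formula of Giraud, Grabsch and Texier [5].

Let $c_1$ and $c_2$ be the suprema over $a>0$ of the moduli of the two brackets. In one dimension

$$K=\sum_l\frac{\lambda^l}{1-e^{-lb}}\,\frac{lb}{e^{lb}-1}\le N .$$

Thus $bK\le b_cN\sim\ln N$ in regime II, while $bK\sim\ln N$ in the window. The window therefore determines both maxima:

$$\Delta_N\sim c_1\frac N{\ln N},\qquad\Delta_C\sim c_2\ln^2N .$$

Per particle, the heat capacities differ by at most order $\ln^2N/N$. This explains the numerical agreement reported in [2].

The same two expressions are asymptotically the largest $\Delta_N$ and the smallest $\Delta_C$ among all harmonic traps. By Result 2, a competing sequence must have $s\gtrsim N/\ln N$. Then $\theta_c\to1$ by (5). The claim follows from Result 2, (6), (24) and $K_c\ge N$.

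### 3.3 Elongated Traps

Let $\omega_2=\omega_3=\Lambda\omega_1$, with $1\le\Lambda\ll N/(\ln N)^{3/2}$, and put $T_0=(N\omega_1\omega_2\omega_3/\zeta(3))^{1/3}$. Take $T\asymp T_0$ and $\alpha\to0$.

The sum $\sum_\perp e^{-lx_k}$ is $O(1/(l^3bb_2^2))$, and is asymptotic to $1/(l^3bb_2^2)$ for fixed $l$. By dominated convergence, the transverse parts of $N$, $V$ and $K$ are asymptotic to $\zeta(3)$, $\zeta(2)$ and $3\zeta(3)$ times $1/(bb_2^2)$. The axial parts of $N_e$ and $K$ are $O(b^{-1}\ln b^{-1})=o(N)$. Hence $T_c\sim T_0$ and

$$\frac{\theta_c}{1-\theta_c}\sim\Big(\frac{\zeta(3)\Lambda^4}N\Big)^{1/3}.$$

The crossover from Gaussian to Gumbel behaviour thus occurs at $\Lambda\asymp N^{1/4}$, while the thermal cloud is still three-dimensional.

For $\Lambda\gg N^{1/4}$, the transverse modes saturate before the critical window is reached. This is related to the two-step condensation of van Druten and Ketterle [13]. Fix $y>0$ and choose the temperature so that $\alpha=y(\omega_2/T_0)^2/\zeta(2)$. Then $T\sim T_0$ and $b\ll\alpha\ll1$, which is regime II. Moreover

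$$V\sim\frac{1+y}{b\alpha},\qquad\kappa_3\sim\frac1{b\alpha^2},\qquad\kappa_4\sim\frac2{b\alpha^3},\qquad K\sim3N .$$

The transverse parts of $\kappa_3$ and $\kappa_4$ are negligible because $g_\perp=O(bb_2)$. Equations (19) and (20) give

$$C^c-C^{gc}\sim-9\Big(\frac{N\omega_1}{T_0}\Big)^2\frac y{(1+y)^4}.$$

This is a second anomaly, of depth $\frac{243}{256}(N\omega_1/T_0)^2$ at $y=1/3$. It has the full order $\Delta_C$, although the ground state holds only $o(s)$ particles. A scaling theory confined to the critical window does not see it.

## 4 Conclusions

We have obtained the canonical condensate fraction and heat capacity, and the microcanonical condensate fraction, uniformly in the temperature and anisotropy of a harmonic trap. One fluctuation scale $s$ controls the ensemble differences. It enters the condensate number as $s$ and the heat capacity as $N^2/s^2$, so a trap that reduces the order of one difference must increase that of the other.

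Equations (18)-(20) carry explicit error terms, but we have not given a single rate of convergence valid for all traps. The microcanonical heat capacity remains to be treated, and needs finer control of the density of states than Section 2.4 provides. It would also be interesting to know how strong an interaction must be to change the relation $\Delta_N^2\Delta_C\asymp N^2$.
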